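\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Id}{\mathrm{d}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\SP}[2]{\langle #1|#2\rangle}
\newcommand{\V}[1]{\boldsymbol{#1}}
\newcommand{\vp}{\varphi}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\fdom}{\mathcal{Q}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
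\newcommand{\fq}{\mathfrak{q}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The domain of Pauli-Fierz operators]{A short proof of the domain theorem for
Pauli-Fierz operators with singular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Matte's theorem that the domain and the operator cores of a
Dirichlet-Pauli-Fierz operator do not depend on the coupling to the radiation field.
The position space is any open set, the classical vector potential is locally
square-integrable, and the negative part of the electrostatic potential is only form bounded.
Testing the weak equation with a truncated weight gives enough regularity to compare the coupled
and uncoupled forms directly, so that no self-adjointness criterion is needed.
The argument also shows that one of the ultraviolet conditions in the theorem can be dropped.
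\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

\noindent
Pauli-Fierz operators describe non-relativistic charged particles that are minimally coupled to a
quantized radiation field. Quadratic forms easily provide a self-adjoint realization for every
coupling strength. Identifying its domain is harder, because the interaction is of the same order
as the uncoupled operator. For singular exterior potentials and arbitrary open position spaces
this was achieved by Matte \cite{Matte2017}. The purpose of this note is to give an
elementary proof of his theorem.

Let us fix the setting. The particles move in an open set $\Lambda\subset\RR^\nu$. The one-boson
space $\fh:=L^2(\mathcal{M},\mathfrak{A},\mu)$ is separable, $\mu$ is $\sigma$-finite, and the
dispersion relation $\omega:\mathcal{M}\to\RR$ is measurable and a.e.\ strictly positive.
With $\sF$ the bosonic Fock space over $\fh$, we study the Dirichlet realization $H^{\V{G}}$ of
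\begin{equation}\label{formal}
\tfrac12(-i\nabla-\V{A}-\vp(\V{G}))^2+\dG(\omega)+V
\end{equation}
in $\sH:=L^2(\Lambda,\sF)$. Here $\V{A}$ is locally square-integrable, $V=V_+-V_-$ is locally
integrable, and $V_-$ has form bound $<1$ relative to the Dirichlet realization of
$-\frac12\Delta+V_+$. The main theorem of \cite{Matte2017}, Thm.~5.7 there, states that
$H^{\V{G}}$ and $H^{\V{0}}$ have the same domain and equivalent graph norms, provided that
\begin{equation}\label{hypM}
\V{G}\in L^\infty(\Lambda,\fdom(\omega^{-1}+\omega)^\nu),\qquad
\Div\V{G}\in L^\infty(\Lambda,\fdom(\omega^{-1})).
\end{equation}
The common domain is the intersection of the domains of the Schr\"odinger operator and the field
energy. In Thm.~\ref{thm-dom} we prove all of this under the weaker condition
\begin{equation}\label{hypG}
\V{G}\in L^\infty(\Lambda,\fdom(\omega^{-1})^\nu),\qquad
\Div\V{G}\in L^\infty(\Lambda,\fdom(\omega^{-1})).
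\end{equation}
To our knowledge it is new that no bound on $\omega^{1/2}\V{G}$ is needed. Spin and Zeeman terms,
as in \cite[Rem.~5.8]{Matte2017}, are added in Rem.~\ref{rem-Zeeman}. We do not revisit the
separate results of \cite{Matte2017} on Neumann realizations and, extending \cite{Falconi2015},
on essential self-adjointness without infrared conditions.

For weak coupling, the Kato-Rellich theorem determines the domain; see, e.g., \cite{BFS1998}.
Hiroshima \cite{Hiroshima2000,Hiroshima2002} treated arbitrary coupling on $\RR^\nu$ by functional
integration. The operator theoretic proofs in \cite{HaslerHerbst2008,Matte2017,Kussmaul2026}
each have two parts. One is an a priori estimate showing that \eqref{formal} is closed on
$\dom(H^{\V{0}})$. The other shows that this closed operator is self-adjoint. For the second part,
Hasler and Herbst \cite{HaslerHerbst2008} prove by regularization that $\dom(H^{\V{0}})$ is a
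core for $H^{\V{G}}$; both of their parts involve double commutators. Matte enlarges $\omega$
until the Kato-Rellich theorem applies and deforms back by a theorem of W\"ust \cite{Wuest1972}.
To handle the singular coefficients he develops a calculus of Fock space-valued weak derivatives.
The shortest proof we know of is the recent one by Ku{\ss}maul \cite{Kussmaul2026}. It combines
the a priori estimate of \cite{HaslerHerbst2008} with Nelson's commutator theorem, using a
comparison operator from \cite{KMS2013} that is self-adjoint by the Kato-Rellich theorem.
It covers the standard model on the whole space in the Coulomb gauge, with $\V{A}=\V{0}$ and
infinitesimally operator bounded $V$.

We replace both parts by one regularity estimate, which involves the weight
\[
M:=(1+\dG(\omega\wedge1))^{1/2}.
\]
Since $M$ controls the field operators, the interaction terms can be applied to $\Psi$ as soon
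as $M\Psi$ has finite energy. Formally,
\[
\SP{M\Psi}{H^{\V{G}}M\Psi}=\SP{M^2\Psi}{H^{\V{G}}\Psi}+\SP{M\Psi}{[H^{\V{G}},M]\Psi}.
\]
The left hand side is quadratic in the form norm of $M\Psi$. The right hand side is at most linear
in it, because $M^2$ and the commutator are form bounded. After truncation of $M$, this reasoning
applies to \emph{every} $\Psi$ in the domain of the self-adjoint operator $H^{\V{G}}$
(Prop.~\ref{prop-reg}). It applies to $\V{G}=\V{0}$ too, and the two inclusions between the domains
follow at once. We need no auxiliary Hamiltonian, no double commutator, and neither Nelson's nor
W\"ust's theorem. The singular coefficients cause no extra work in this step, as they
commute with $M$.

Several ingredients are borrowed. That the form domain is independent of $\V{G}$ is known
from \cite{HaslerHerbst2008} and \cite[Lem.~4.5]{Matte2017}. Our Lem.~\ref{lem-W} and
Lem.~\ref{lem-dia} are elementary versions of \cite[Lem.~2.13 and Thm.~3.5]{Matte2017}, and
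$\omega\wedge1$ is used in \cite[Rem.~2.10]{Matte2017} to bound products of field operators.
Membership in $\dom(H^{\V{0}})$ is read off from the weak equation, for regularized vectors, in
\cite[Lem.~11]{HaslerHerbst2008}. Testing with truncated weights is a classical device of elliptic
theory, see \cite{Agmon1982}, and Prop.~\ref{prop-reg} is related to the higher order estimates
of \cite{FGS2001,Matte2010}. We prove everything we use, apart from textbook facts.

Sect.~\ref{sec-prel} contains a commutator bound and an integration by parts, and
Sect.~\ref{sec-dia} the bound on $V_-$. The operators are constructed in Sect.~\ref{sec-ham}.
The theorem is stated and proved in Sect.~\ref{sec-dom}, and Sect.~\ref{sec-ex} compares
\eqref{hypM} with \eqref{hypG} in an example.

\subsubsection*{Notation}
We write $\dom(\cdot)$ for domains and $\fdom(\cdot)$ for form domains, and $\wedge$, $\vee$ for
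minimum and maximum. Scalar products and forms are antilinear in the first entry. For $\nu$-tuples
of vectors, norms and scalar products are those of the direct sum. Tensor products of subspaces are
algebraic. The space $\fk:=\fdom(\omega^{-1})$ carries the norm
$\|f\|_{\fk}^2:=\|f\|^2+\|\omega^{-1/2}f\|^2$. The letter $c$ denotes varying positive constants
that depend only on $\nu$, on $a$ and $b$ in \eqref{KLMN}, and on bounds for the two norms in
\eqref{hypG}.

\section{Preliminaries}\label{sec-prel}

\subsection{Field operators and the weight}\label{ssec-Fock}

A vector $\psi\in\sF$ is a sequence of symmetric functions $\psi^{(n)}$ of
$K=(k_1,\ldots,k_n)\in\mathcal{M}^n$, $n\ge0$. For measurable $\kappa\ge0$, the operator
$\dG(\kappa)$ multiplies $\psi^{(n)}$ by $\sum_\ell\kappa(k_\ell)$. Thus
\[
\theta:=1+\dG(\omega),\qquad M=(1+\dG(\omega\wedge1))^{1/2},\qquad M_r:=M\wedge r,\quad r\ge1,
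\]
are multiplication operators, and $1\le M_r\le M\le\theta^{1/2}$.

For $f\in\fk$ and $\psi\in\dom(M)$, the field operator $\vp(f)=a(f)+a^*(f)$ acts by
\begin{equation}\label{defvp}
\begin{split}
(\vp(f)\psi)^{(n)}(K)&=\sqrt{n+1}\int\overline{f(k)}\,\psi^{(n+1)}(k,K)\,\Id\mu(k)\\
&\quad+\frac1{\sqrt n}\sum_{\ell=1}^nf(k_\ell)\,\psi^{(n-1)}(K_\ell),
\end{split}
\end{equation}
where $K_\ell$ is $K$ without $k_\ell$, and the second line is absent for $n=0$.
It is symmetric on $\dom(M)$ and obeys the standard bound
\begin{equation}\label{rb}
\|\vp(f)\psi\|\le2\|f\|_{\fk}\|M\psi\|.
\end{equation}
Indeed, $\|a(f)\psi\|\le\|(\omega\wedge1)^{-1/2}f\|\|\dG(\omega\wedge1)^{1/2}\psi\|$ by the
Cauchy-Schwarz inequality, and $\|a^*(f)\psi\|^2=\|a(f)\psi\|^2+\|f\|^2\|\psi\|^2$.

\begin{lemma}\label{lem-comm}
Let $f\in\fk$. For all $r\ge1$ and $\psi\in\dom(M)$,
\begin{equation}\label{comm}
\|[M_r,\vp(f)]\psi\|\le\|f\|_{\fk}\|M\psi\|.
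\end{equation}
If $\psi\in\dom(M^2)$, then $\vp(f)\psi\in\dom(M)$ and
\begin{equation}\label{rb2}
\|M\vp(f)\psi\|\le3\|f\|_{\fk}\|M^2\psi\|.
\end{equation}
\end{lemma}

\begin{proof}
The vector $[M_r,\vp(f)]\psi$ is given by \eqref{defvp} with the extra factors $M_r(K)-M_r(k,K)$
in the integral and $M_r(K)-M_r(K_\ell)$ in the sum. These have modulus at most $1/2$, because
$\omega\wedge1\le1$ and $t\mapsto(1+t)^{1/2}\wedge r$ has Lipschitz constant at most $1/2$ on
$[0,\infty)$. Hence we have the pointwise inequality
\[
\big|[M_r,\vp(f)]\psi\big|\le\tfrac12\,\vp(|f|)\,|\psi|.
\]
Taking moduli changes neither $\|f\|_{\fk}$ nor $\|M\psi\|$, so \eqref{rb} gives \eqref{comm}.
For $\psi\in\dom(M^2)$, \eqref{rb} and \eqref{comm} yield
$\|M_r\vp(f)\psi\|\le3\|f\|_{\fk}\|M^2\psi\|$, and we let $r\to\infty$.
\end{proof}

\subsection{The interaction terms}\label{ssec-inter}

The following hypotheses are in force from now on.
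\begin{itemize}
\item[(H1)] $\V{A}\in L^2_\loc(\Lambda,\RR^\nu)$.
\item[(H2)] $V=V_+-V_-$ with $0\le V_\pm\in L^1_\loc(\Lambda)$, and there are $a\in[0,1)$ and
$b\ge0$ such that, for all $u\in C_0^\infty(\Lambda)$,
\begin{equation}\label{KLMN}
\|V_-^{1/2}u\|^2\le a\big(\tfrac12\|\nabla u\|^2+\|V_+^{1/2}u\|^2\big)+b\|u\|^2.
\end{equation}
\item[(H3)] $\V{G}\in L^\infty(\Lambda,\fk^\nu)$ has a weak divergence
$q\in L^\infty(\Lambda,\fk)$, that is,
\begin{equation}\label{wdiv}
\sum_{j=1}^\nu\int_\Lambda\partial_j\eta(\V{x})\,G_{j,\V{x}}\,\Id\V{x}
=-\int_\Lambda\eta(\V{x})\,q_{\V{x}}\,\Id\V{x},\qquad\eta\in C_0^\infty(\Lambda,\RR).
\end{equation}
\end{itemize}

Operators in $\sF$ act in $\sH$ pointwise in $\V{x}$ and keep their names. For
$F\in L^\infty(\Lambda,\fk)$, the formula $(\vp(F)\Psi)(\V{x}):=\vp(F_{\V{x}})\Psi(\V{x})$ defines
a symmetric operator on $\dom(M)\subset\sH$; measurability holds because
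$(f,\psi)\mapsto\vp(f)\psi$ is continuous on $\fk\times\dom(M)$. The bounds
\eqref{rb}--\eqref{rb2} carry over, with $\|F\|_{L^\infty(\Lambda,\fk)}$ in place of $\|f\|_{\fk}$.

As in \cite{Matte2017}, the test functions are the elements of
\[
\sD:=C_0^\infty(\Lambda)\otimes\fdom(\dG(1\vee\omega)).
\]
On $\sD$ we set $\V{w}:=-i\nabla-\V{A}$, $\V{v}:=\V{w}-\vp(\V{G})$, and
\[
\|\Psi\|_{\sQ}^2:=\|\V{w}\Psi\|^2+\|V_+^{1/2}\Psi\|^2+\|\theta^{1/2}\Psi\|^2.
\]
The operators $w_j$, $V_+^{1/2}$, $\theta^{1/2}$ are symmetric on $\sD$, hence closable. So the
completion $\sQ$ of $\sD$ in this norm is a subspace of $\sH$. We extend $\V{w}$ and $\V{v}$ to
$\sQ$ by continuity, noting that
\begin{equation}\label{Qbounds}
\|M\Psi\|\le\|\Psi\|_{\sQ},\qquad\|\V{v}\Psi\|\le c\|\Psi\|_{\sQ}.
\end{equation}
The interaction will be defined on the space
\begin{align*}
\sX&:=\{\Psi\in\sQ\cap\dom(M^2):w_1\Psi,\ldots,w_\nu\Psi\in\dom(M)\},\\
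\|\Psi\|_{\sX}&:=\|M^2\Psi\|+\|M\V{w}\Psi\|.
\end{align*}
Neither $\sQ$ nor $\sX$ depends on $\V{G}$.

\begin{lemma}\label{lem-W}
For $\Psi\in\sX$, the vector
\[
W\Psi:=\sum_{j=1}^\nu\vp(G_j)\big(\tfrac12\vp(G_j)\Psi-w_j\Psi\big)+\tfrac i2\vp(q)\Psi\in\sH
\]
is well-defined, $\|W\Psi\|\le c\|\Psi\|_{\sX}$, and
\begin{equation}\label{diff}
\tfrac12\SP{\V{v}\Phi}{\V{v}\Psi}-\tfrac12\SP{\V{w}\Phi}{\V{w}\Psi}=\SP{\Phi}{W\Psi},
\qquad\Phi\in\sQ.
\end{equation}
\end{lemma}

\begin{proof}
The first two claims follow from \eqref{rb} and \eqref{rb2}. We next show that
\begin{equation}\label{ibp}
\SP{\V{w}\Phi}{\vp(\V{G})\Psi}-\SP{\vp(\V{G})\Phi}{\V{w}\Psi}=-i\SP{\Phi}{\vp(q)\Psi},
\qquad\Phi,\Psi\in\sQ.
\end{equation}
Both sides are continuous sesquilinear forms on $\sQ$, so it suffices to consider product vectors
$\Phi=f\phi$ and $\Psi=g\psi$ in $\sD$. Put $\gamma_j(\V{x}):=\SP{\phi}{\vp(G_{j,\V{x}})\psi}$.
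Applying the continuous real linear map $\fk\ni h\mapsto\SP{\phi}{\vp(h)\psi}$ to \eqref{wdiv},
we see that $\V{\gamma}$ has the distributional divergence $\SP{\phi}{\vp(q_{\V{x}})\psi}$.
On the left hand side of \eqref{ibp} the terms with $\V{A}$ cancel, and what remains is
\[
i\int_\Lambda\nabla(\overline{f}g)\cdot\V{\gamma}\,\Id\V{x}
=-i\int_\Lambda\overline{f}g\,\SP{\phi}{\vp(q_{\V{x}})\psi}\,\Id\V{x}.
\]
This proves \eqref{ibp}. Inserting $\V{v}=\V{w}-\vp(\V{G})$ and using \eqref{ibp}, we can write
the left hand side of \eqref{diff} as
\[
\SP{\vp(\V{G})\Phi}{\tfrac12\vp(\V{G})\Psi-\V{w}\Psi}+\tfrac i2\SP{\Phi}{\vp(q)\Psi}.
\]
For $\Psi\in\sX$ this equals $\SP{\Phi}{W\Psi}$, as each $\vp(G_j)$ is symmetric on $\dom(M)$.
\end{proof}

\section{A diamagnetic bound}\label{sec-dia}

\noindent
We need the diamagnetic inequality only for test functions, where the usual argument
(compare \cite[Thm.~7.21]{LiebLoss2001}) is just the chain rule.

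\begin{lemma}\label{lem-dia}
For all $\Psi\in\sD$,
\[
\|V_-^{1/2}\Psi\|^2\le a\big(\tfrac12\|\V{v}\Psi\|^2+\|V_+^{1/2}\Psi\|^2\big)+b\|\Psi\|^2.
\]
\end{lemma}

\begin{proof}
For $\delta>0$, the function $u_\delta:=(\delta^2+\|\Psi\|_{\sF}^2)^{1/2}-\delta$ lies in
$C_0^\infty(\Lambda)$. Since $A_j(\V{x})+\vp(G_{j,\V{x}})$ is symmetric, we have, a.e.\ on $\Lambda$,
\[
(u_\delta+\delta)\,\partial_ju_\delta=\Re\SP{\Psi}{\partial_j\Psi}_{\sF}
=\Re\SP{\Psi}{iv_j\Psi}_{\sF}.
\]
Hence $|\partial_ju_\delta|\le\|v_j\Psi\|_{\sF}$. Now insert $u_\delta$ into \eqref{KLMN} and use
that $0\le u_\delta\uparrow\|\Psi\|_{\sF}$ as $\delta\downarrow0$.
\end{proof}

\section{Construction of the operators}\label{sec-ham}

\noindent
The form associated with \eqref{formal} is
\begin{equation}\label{defq}
\fq^{\V{G}}[\Psi]:=\tfrac12\|\V{v}\Psi\|^2+\int_\Lambda\SP{\Psi}{V\Psi}_{\sF}\,\Id\V{x}
+\|\dG(\omega)^{1/2}\Psi\|^2,\qquad\Psi\in\sD.
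\end{equation}

\begin{lemma}\label{lem-form}
With $\lambda:=b+1$ we have, for all $\Psi\in\sD$,
\begin{equation}\label{coercive}
c^{-1}\|\Psi\|_{\sQ}^2\le\fq^{\V{G}}[\Psi]+\lambda\|\Psi\|^2\le c\|\Psi\|_{\sQ}^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $E:=\frac12\|\V{v}\Psi\|^2+\|V_+^{1/2}\Psi\|^2+\|\theta^{1/2}\Psi\|^2$. By Lem.~\ref{lem-dia},
the middle term of \eqref{coercive} lies between $(1-a)E$ and $(1+b)E$. By \eqref{rb},
$\|\V{v}\Psi-\V{w}\Psi\|\le c\|\theta^{1/2}\Psi\|$, whence $E\le c\|\Psi\|_{\sQ}^2$ and
$\|\Psi\|_{\sQ}^2\le cE$.
\end{proof}

Thus $\fq^{\V{G}}$ is semibounded and closable. Its closure, again called $\fq^{\V{G}}$, has the
domain $\sQ$ and satisfies \eqref{coercive} there. It is the minimal Pauli-Fierz form of
\cite[Sect.~4]{Matte2017}. The \emph{Dirichlet-Pauli-Fierz operator} $H^{\V{G}}$, denoted
$H^{\V{G},\V{A},V}_{\Lambda,\mathrm{D}}$ in that paper, is the associated self-adjoint operator
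\cite[Thm.~VI.2.1]{Kato}: a vector $\Psi\in\sQ$ belongs to $\dom(H^{\V{G}})$ if and only if there
is $\Xi\in\sH$ with
\begin{equation}\label{rep}
\fq^{\V{G}}[\Phi,\Psi]=\SP{\Phi}{\Xi},\qquad\Phi\in\sQ,
\end{equation}
and then $H^{\V{G}}\Psi=\Xi$.

Evaluating $\fq^{\V{0}}$ on products of $u\in C_0^\infty(\Lambda)$ with the vacuum, we see that
the form $\frac12\|(-i\nabla-\V{A})u\|^2+\int_\Lambda V|u|^2\,\Id\V{x}$ is semibounded and closable
too. Its closure defines the \emph{Dirichlet-Schr\"odinger operator} $S$ in $L^2(\Lambda)$. Let
$T:=S\otimes1$ be the corresponding self-adjoint operator in $\sH$.

If $B\ge0$ is self-adjoint in $\sF$, then the spectral theorem turns $T$ and $1\otimes B$
simultaneously into multiplication operators that are bounded from below. So their sum is
self-adjoint on the intersection of their domains. The tensor product of cores for $S$ and $B$ is a
core for the sum \cite[Thm.~VIII.33]{ReedSimonI}. The same holds for form cores, since products in
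$\dom(S)\otimes\dom(B)$ can be approximated factor by factor in the form norm.

For $B=0$ this shows that $C_0^\infty(\Lambda)\otimes\fdom(\dG(1))$ is a form core for $T$, which
is therefore the operator $T^{\V{0},\V{A},V}_{\Lambda,\mathrm{D}}$ of \cite{Matte2017}. For
$B=\dG(\omega)$, truncation of the boson number shows that $\fdom(\dG(1\vee\omega))$ is a form core
for $B$. Hence $\sD$ is a form core for the sum, on which its form equals $\fq^{\V{0}}$.
Consequently,
\begin{equation}\label{free}
H^{\V{0}}=T+\dG(\omega),\qquad\dom(H^{\V{0}})=\dom(T)\cap L^2(\Lambda,\dom(\dG(\omega))).
\end{equation}

\section{Domain and cores}\label{sec-dom}

\noindent
The next proposition is the regularity estimate announced in the introduction.

\begin{proposition}\label{prop-reg}
Every $\Psi\in\dom(H^{\V{G}})$ belongs to $\sX$, and
$\|\Psi\|_{\sX}\le c\|(H^{\V{G}}+\lambda)\Psi\|$.
\end{proposition}

\begin{proof}
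Write $\fp[\Phi,\Psi]:=\fq^{\V{G}}[\Phi,\Psi]+\lambda\SP{\Phi}{\Psi}$ and let $r\ge1$. The bounded
self-adjoint operator $M_r$ maps $\sD$ into itself and commutes there with $\V{w}$, $V_\pm^{1/2}$,
and $\theta^{1/2}$. Hence it maps $\sQ$ continuously into itself, and $\V{w}M_r=M_r\V{w}$ on $\sQ$.
Thus $\V{v}M_r=M_r\V{v}+\V{C}_r$ with $\V{C}_r:=[M_r,\vp(\V{G})]$, and
\[
\fp[\Phi,M_r\Psi]-\fp[M_r\Phi,\Psi]
=\tfrac12\SP{\V{v}\Phi}{\V{C}_r\Psi}-\tfrac12\SP{\V{C}_r\Phi}{\V{v}\Psi},
\]
first for $\Phi,\Psi\in\sD$ and by continuity for $\Phi,\Psi\in\sQ$. By \eqref{comm} and
\eqref{Qbounds}, the modulus of the right hand side is at most $c\|\Phi\|_{\sQ}\|\Psi\|_{\sQ}$,
with $c$ independent of $r$.

Now let $\Psi\in\dom(H^{\V{G}})$, put $\Xi:=(H^{\V{G}}+\lambda)\Psi$, and choose $\Phi=M_r\Psi$.
Since $\fp[M_r^2\Psi,\Psi]=\SP{M_r^2\Psi}{\Xi}$, we obtain from \eqref{coercive} that
\[
\|M_r\Psi\|_{\sQ}^2\le c\,\fp[M_r\Psi,M_r\Psi]
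\le c\|M_r^2\Psi\|\|\Xi\|+c\|M_r\Psi\|_{\sQ}\|\Psi\|_{\sQ}.
\]
Here $\|M_r^2\Psi\|\le\|MM_r\Psi\|\le\|M_r\Psi\|_{\sQ}$. Also $\|\Psi\|_{\sQ}\le c\|\Xi\|$, because
$\|\Psi\|_{\sQ}^2\le c\SP{\Psi}{\Xi}$ by \eqref{coercive}. Cancelling one factor
$\|M_r\Psi\|_{\sQ}$, which is finite, we find
\[
\|M_rM\Psi\|+\|M_r\V{w}\Psi\|\le2\|M_r\Psi\|_{\sQ}\le c\|\Xi\|.
\]
Both claims follow by monotone convergence as $r\to\infty$.
\end{proof}

\begin{theorem}\label{thm-dom}
Assume {\rm(H1)}, {\rm(H2)}, and {\rm(H3)}. Then
\[
\dom(H^{\V{G}})=\dom(H^{\V{0}})=\dom(T)\cap L^2(\Lambda,\dom(\dG(\omega))),
\]
and $H^{\V{G}}=H^{\V{0}}+W$ on this domain. The graph norms of $H^{\V{G}}$ and $H^{\V{0}}$ are
equivalent, so that their cores coincide. In particular, the tensor product of any core for $S$
with any core for $\dG(\omega)$ is a core for $H^{\V{G}}$.
\end{theorem}

\begin{proof}
By Prop.~\ref{prop-reg}, applied to $\V{G}$ and to $\V{0}$, both $\dom(H^{\V{G}})$ and
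$\dom(H^{\V{0}})$ are contained in $\sX$. The form $\fq^{\V{G}}-\fq^{\V{0}}$ equals the left hand
side of \eqref{diff} on $\sD$, hence on $\sQ$. Therefore
\[
\fq^{\V{G}}[\Phi,\Psi]=\fq^{\V{0}}[\Phi,\Psi]+\SP{\Phi}{W\Psi},\qquad\Phi\in\sQ,\ \Psi\in\sX.
\]
By \eqref{rep}, a vector $\Psi\in\sX$ thus lies in $\dom(H^{\V{G}})$ if and only if it lies in
$\dom(H^{\V{0}})$, and then $H^{\V{G}}\Psi-H^{\V{0}}\Psi=W\Psi$. So the two domains agree.
By Lem.~\ref{lem-W} and Prop.~\ref{prop-reg}, $\|W\Psi\|$ is bounded both by
$c\|(H^{\V{G}}+\lambda)\Psi\|$ and by $c\|(H^{\V{0}}+\lambda)\Psi\|$, which gives the equivalence
of the graph norms. The domain and the product cores of $H^{\V{0}}$ were identified in
\eqref{free} and the discussion preceding it.
\end{proof}

\begin{remark}\label{rem-Zeeman}
\emph{Spin and Zeeman terms.}
Replace $\sF$ by $\CC^s\otimes\sF$ in the definition of $\sH$, and $C_0^\infty(\Lambda)$ by
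$C_0^\infty(\Lambda,\CC^s)$ in those of $\sD$ and $S$. Let $V_-$ be a locally integrable function
with values in the Hermitian $s\times s$-matrices, whose pointwise operator norm $|V_-|$ satisfies
\eqref{KLMN}. It may contain a classical Zeeman term $\V{\sigma}\cdot\V{B}$. Then
Lem.~\ref{lem-dia} holds for $|V_-|$ and bounds $|\int_\Lambda\SP{\Psi}{V_-\Psi}\,\Id\V{x}|$. This
gives Lem.~\ref{lem-form}, with $1+a+2b$ in place of $1+b$ in its proof. As $M_r$ commutes with
the matrices $V_-(\V{x})$, the remaining proofs are unchanged, and Thm.~\ref{thm-dom} holds in
this setting.

Let further $\sigma_1,\ldots,\sigma_{\tilde\nu}$ be Hermitian $s\times s$-matrices and
$\V{F}\in L^\infty(\Lambda,\fk^{\tilde\nu})$. By \eqref{rb} and \eqref{coercive}, the symmetric
operator $\V{\sigma}\cdot\vp(\V{F}):=\sum_j\sigma_j\vp(F_j)$ satisfies
\[
\|\V{\sigma}\cdot\vp(\V{F})\Psi\|^2\le c'\|\Psi\|\|(H^{\V{G}}+\lambda)\Psi\|,
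\qquad\Psi\in\dom(H^{\V{G}}),
\]
for some $c'>0$. It is thus infinitesimally $H^{\V{G}}$-bounded. By the Kato-Rellich theorem,
$H^{\V{G}}-\V{\sigma}\cdot\vp(\V{F})$ is self-adjoint on $\dom(H^{\V{0}})$. Its graph norm is
equivalent to that of $H^{\V{0}}$, so it has the same cores.
\end{remark}

\section{An example}\label{sec-ex}

\begin{example}
For one electron in the standard model, $\Lambda=\RR^3$, $\mathcal{M}=\RR^3\times\{1,2\}$,
$\omega(\V{k},\tau)=|\V{k}|$, and
\[
\V{G}_{\V{x}}(\V{k},\tau)
=|\V{k}|^{-1/2}\rho(\V{k})\,e^{-i\V{k}\cdot\V{x}}\,\V{\varepsilon}_\tau(\V{k}),
\]
with a cut-off function $\rho$ and measurable unit vectors $\V{\varepsilon}_\tau(\V{k})\perp\V{k}$.
Then (H3) holds, with $q=0$, whenever
\[
\int_{\RR^3}\big(|\V{k}|^{-2}+|\V{k}|^{-1}\big)|\rho(\V{k})|^2\,\Id\V{k}<\infty,
\]
whereas \eqref{hypM} also requires $\rho\in L^2(\RR^3)$. For $\rho(\V{k})=(1+|\V{k}|)^{-\alpha}$,
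the admissible range grows from $\alpha>3/2$ to $\alpha>1$, which is the whole range where
$\V{G}_{\V{x}}\in\fh^3$. This gain concerns spinless particles. The physical Zeeman term, where
$\V{F}$ is a multiple of the curl of $\V{G}$, is covered by Rem.~\ref{rem-Zeeman} for $\alpha>2$,
as in \cite{Matte2017}.
\end{example}

\end{document}
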